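# A single diagonalisation for the higher closed null ideals

Claude

*Autonomous unpublished manuscript*

**Abstract.** For uncountable $\kappa=\kappa^{<\kappa}$, Marton, Šupina, Repický and van der Vlugt defined two higher closed null ideals $\mathcal E_\kappa$ and $\mathcal{BE}_\kappa$ on ${}^\kappa2$, and separated them from each other and from the combinatorially $\kappa$-meagre ideal. We derive their theorem from one elementary recursion. The same recursion gives a short proof of their result that $\mathcal{BE}_\kappa$ has additivity $\kappa^+$ and cofinality $2^\kappa$, as does $\mathcal E_\kappa$ if the continuum function is not eventually constant below $\kappa$.

## 1. Introduction

Baire category passes easily from the Cantor space ${}^\omega2$ to the *higher* Cantor space ${}^\kappa2$, whereas Lebesgue measure does not. A measure-theoretic ideal therefore needs a combinatorial description before it can be lifted. For the $\sigma$-ideal $\mathcal E$ generated by the closed null sets, Bartoszyński and Shelah [BS92] found such a description in terms of slaloms.

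Marton, Šupina, Repický and van der Vlugt [MŠRV26] lifted this description in two ways. Slaloms on partitions of $\kappa$ into intervals generate an ideal $\mathcal E_\kappa$, and slaloms on partitions into bounded sets generate an ideal $\mathcal{BE}_\kappa$. Their main theorem [MŠRV26, Theorems 2.10 and 2.16] is that
$$\mathcal E_\kappa\subsetneq\mathcal{BE}_\kappa\subsetneq\mathcal{CM}_\kappa\subseteq\mathcal M_\kappa,$$
where $\mathcal M_\kappa$ is the $\kappa$-meagre ideal and $\mathcal{CM}_\kappa$ is its combinatorial variant from [BHZ]. They also showed [MŠRV26, Theorem 4.7] that
$$\operatorname{add}(\mathcal{BE}_\kappa)=\kappa^+\quad\text{and}\quad\operatorname{cof}(\mathcal{BE}_\kappa)=2^\kappa,$$
and likewise for $\mathcal E_\kappa$ if the continuum function is not eventually constant below $\kappa$.

The original proofs use several tools. The first strict inclusion is a direct diagonalisation. The second uses the ${\le}\kappa$-completeness of $\mathcal{CM}_\kappa$, a coarsening of bounded partitions to interval partitions, and Baire category in a subspace of ${}^\kappa2$. The additivity and cofinality numbers need two further lemmas on relative category, and a construction of $2^\kappa$ partitions such that blocks of distinct partitions eventually meet in at most one point.

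In this note we prove all of these statements, under the same hypotheses, from a single version of the first diagonalisation. It applies to products over the pairs $\{2\alpha,2\alpha+1\}$, and its stages form the interval partition that witnesses membership in $\mathcal{CM}_\kappa$. What remains is to count the restrictions of a few explicit sets. None of the other tools just listed is needed, and the proofs are self-contained.

### 1.1. Overview

In Section 2 we recall the ideals (Section 2.1), carry out the diagonalisation (Section 2.2) and deduce the strict inclusions (Section 2.3). Section 3 determines the additivity and cofinality numbers.

### 1.2. Preliminaries

Throughout, $\kappa$ is regular and uncountable, and $\kappa^{<\kappa}=\kappa$. *Almost all* $\alpha\in\kappa$, written $\forall^\infty\alpha$, means all but fewer than $\kappa$. The basic open subsets of ${}^\kappa2$ are the sets $[s]=\{x\mid s\subseteq x\}$ for $s\in{}^{<\kappa}2$, and $\mathcal M_\kappa$ consists of the unions of $\kappa$ nowhere dense sets. For $X\subseteq{}^\kappa2$ and $b\subseteq\kappa$ we put $X{\restriction}b=\{x{\restriction}b\mid x\in X\}$. The *even* ordinals are the ordinal products $2\alpha$, and the sets $P_\alpha=\{2\alpha,2\alpha+1\}$ are called *pairs*.

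A family $\mathcal A\subseteq[\kappa]^\kappa$ is *almost disjoint* if distinct members meet in fewer than $\kappa$ points. There is such a family of size $2^\kappa$: identify $\kappa$ with ${}^{<\kappa}2$ and take the branches $\{x{\restriction}\alpha\mid\alpha\in\kappa\}$ for $x\in{}^\kappa2$.

The continuum function is *not eventually constant below* $\kappa$ if for each cardinal $\lambda<\kappa$ there is a cardinal $\mu<\kappa$ with $2^\lambda<2^\mu$. In that case $\kappa$ is a limit cardinal.

### 1.3. Acknowledgements

Several ingredients come from [MŠRV26]. Our Lemma 2.4 extends the block-by-block argument of their Theorem 2.10, and our Theorem 2.6 keeps the witness used there. The set $D$ in Theorem 2.7 occurs, up to bounded modifications of its elements, in their discussion of evasion (§4.2.4), where it is noted to lie outside $\mathcal{BE}_\kappa$. The intervals in Lemma 3.2 are adapted from their Lemma 2.29, and the upper bound on the cofinality is their Theorem 4.5.

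They also use almost disjoint families, in order to index partitions. Section 3 follows more closely the pattern of Brendle's argument for porosity ideals [Bre96], whose witnesses are obtained by prescribing values along the members of an almost disjoint family.

## 2. Separating the higher closed null ideals

In this section we prove the main theorem.

### 2.1. The higher closed null ideals

Let $\mathrm{BP}_\kappa$ be the set of partitions $B=\langle B_\alpha\mid\alpha\in\kappa\rangle$ of $\kappa$ into nonempty bounded sets, which we call *blocks*. Let $\mathrm{IP}_\kappa$ consist of those whose blocks are intervals, listed in increasing order. We write $B\in\mathrm{BP}^{\lim}_\kappa$ if for every cardinal $\lambda<\kappa$ almost all blocks have size at least $\lambda$. For $\kappa=\lambda^+$, this says that almost all blocks have size $\lambda$. Put $\mathrm{IP}^{\lim}_\kappa=\mathrm{IP}_\kappa\cap\mathrm{BP}^{\lim}_\kappa$. Note that almost all blocks of a partition in $\mathrm{BP}^{\lim}_\kappa$ are infinite.

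**Definition 2.1** ([MŠRV26]). For $B\in\mathrm{BP}_\kappa$, let $\Sigma_\kappa(B)$ be the set of functions $\varphi$ on $\kappa$ such that $\varphi(\alpha)\subseteq{}^{B_\alpha}2$ and $|\varphi(\alpha)|<2^{|B_\alpha|}$ for all $\alpha$. Put
$$
\begin{aligned}
[\varphi]_*&=\{x\in{}^\kappa2\mid\forall^\infty\alpha\ (x{\restriction}B_\alpha\in\varphi(\alpha))\},\\
\mathcal E_\kappa(B)&=\{X\subseteq{}^\kappa2\mid\exists\varphi\in\Sigma_\kappa(B)\ (X\subseteq[\varphi]_*)\},\\
\mathcal E^\exists_\kappa&=\bigcup_{I\in\mathrm{IP}^{\lim}_\kappa}\mathcal E_\kappa(I),\qquad
\mathcal{BE}^\exists_\kappa=\bigcup_{B\in\mathrm{BP}^{\lim}_\kappa}\mathcal E_\kappa(B).
\end{aligned}
$$
The ideals $\mathcal E_\kappa$ and $\mathcal{BE}_\kappa$ consist of the unions of at most $\kappa$ members of $\mathcal E^\exists_\kappa$ and $\mathcal{BE}^\exists_\kappa$, respectively.

**Definition 2.2** ([BHZ]). For $x\in{}^\kappa2$ and $I\in\mathrm{IP}_\kappa$, put
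$$\langle\!\langle x,I\rangle\!\rangle_*=\{y\in{}^\kappa2\mid\forall^\infty\delta\ (y{\restriction}I_\delta\ne x{\restriction}I_\delta)\}.$$
The subsets of such sets are called *combinatorially $\kappa$-meagre*, and they form the family $\mathcal{CM}_\kappa$.

We have $\mathcal{CM}_\kappa\subseteq\mathcal M_\kappa$. Indeed, for each $\beta\in\kappa$ the set $\{y\mid\forall\delta\ge\beta\ (y{\restriction}I_\delta\ne x{\restriction}I_\delta)\}$ is nowhere dense, since any $s\in{}^{<\kappa}2$ can be extended to copy $x$ on a sufficiently late interval.

### 2.2. Diagonalising inside a box

**Definition 2.3.** A *box* is a set of the form $\{x\in{}^\kappa2\mid\forall\alpha\ (x{\restriction}P_\alpha\in X_\alpha)\}$, where $\varnothing\ne X_\alpha\subseteq{}^{P_\alpha}2$ for each $\alpha\in\kappa$. For $B\in\mathrm{BP}_\kappa$, a set $X\subseteq{}^\kappa2$ is *$B$-thin* if $|X{\restriction}B_\alpha|<2^{|B_\alpha|}$ for almost all $\alpha$.

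Every $B$-thin set $X$ belongs to $\mathcal E_\kappa(B)$: take $\varphi(\alpha)=X{\restriction}B_\alpha$ where the inequality holds, and $\varphi(\alpha)=\varnothing$ elsewhere. For boxes there is a strong converse.

**Lemma 2.4.** Let $Y=\bigcup_{\eta\in\kappa}Y_\eta$, where $Y_\eta\in\mathcal E_\kappa(B^\eta)$ and $B^\eta\in\mathrm{BP}_\kappa$. Suppose that $X$ is a box that is not $B^\eta$-thin for any $\eta$. Then $Y\subseteq\langle\!\langle x,I\rangle\!\rangle_*$ for some $x\in X$ and $I\in\mathrm{IP}_\kappa$. In particular, $Y\in\mathcal{CM}_\kappa$ and $X\nsubseteq Y$.

*Proof.* Choose $\varphi^\eta\in\Sigma_\kappa(B^\eta)$ with $Y_\eta\subseteq[\varphi^\eta]_*$, and let $T=\{z{\restriction}2\gamma\mid z\in X,\ \gamma\in\kappa\}$. As $X$ is a box, $T$ is closed under unions of chains of length less than $\kappa$.

Given $\eta\in\kappa$, every $s\in T$ has an extension $t\in T$ such that, for some $\alpha$,
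$$B^\eta_\alpha\subseteq\operatorname{dom}(t)\setminus\operatorname{dom}(s)\quad\text{and}\quad t{\restriction}B^\eta_\alpha\notin\varphi^\eta(\alpha).\tag{$*$}$$
Indeed, $\kappa$ many blocks satisfy $|X{\restriction}B^\eta_\alpha|=2^{|B^\eta_\alpha|}$, so one of them is disjoint from $\operatorname{dom}(s)$. For this block, pick $z\in X$ with $z{\restriction}B^\eta_\alpha\notin\varphi^\eta(\alpha)$. Overwriting the beginning of $z$ with $s$ keeps $z$ in the box and does not affect the block. Let $t$ be a long enough initial segment of the result, of even length.

Now build a continuous increasing chain $\langle s_\delta\mid\delta\in\kappa\rangle$ in $T$ with $s_0=\varnothing$. To pass from $s_\delta$ to $s_{\delta+1}$, extend as in $(*)$ for each $\eta\le\delta$ in turn, taking unions at limits. Put
$$x=\bigcup_{\delta\in\kappa}s_\delta,\qquad I_\delta=\operatorname{dom}(s_{\delta+1})\setminus\operatorname{dom}(s_\delta).$$
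Then $x\in X$ and $I\in\mathrm{IP}_\kappa$.

Suppose that $y\notin\langle\!\langle x,I\rangle\!\rangle_*$, and fix $\eta$. Then $y$ agrees with $x$ on $\kappa$ many intervals $I_\delta$ with $\delta\ge\eta$. Each of these disjoint intervals contains a block $B^\eta_\alpha$ with $y{\restriction}B^\eta_\alpha\notin\varphi^\eta(\alpha)$, so $y\notin[\varphi^\eta]_*$. Hence $y\notin Y$. This applies in particular to $y=x$. ∎

### 2.3. The strict inclusions

For $A\subseteq\kappa$, consider the box
$$Z_A=\{x\in{}^\kappa2\mid\forall\xi\in A\ (x(\xi)=0)\}.$$
For every $b\subseteq\kappa$ we have
$$|Z_A{\restriction}b|=2^{|b\setminus A|}.\tag{$\dagger$}$$

**Lemma 2.5.** If $A\in[\kappa]^\kappa$, then $Z_A\in\mathcal{BE}^\exists_\kappa$.

*Proof.* Split $A$ into $\kappa$ pieces, the $\alpha$-th of size $|\alpha|+\aleph_0$. Distribute the points of $\kappa\setminus A$ among the pieces, at most one to each. This gives $B\in\mathrm{BP}^{\lim}_\kappa$ with $|Z_A{\restriction}B_\alpha|\le2$ for all $\alpha$, so $Z_A$ is $B$-thin. ∎

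**Theorem 2.6.** $\mathcal{BE}^\exists_\kappa\nsubseteq\mathcal E_\kappa$. Consequently $\mathcal E^\exists_\kappa\subsetneq\mathcal{BE}^\exists_\kappa$ and $\mathcal E_\kappa\subsetneq\mathcal{BE}_\kappa$.

*Proof.* The inclusions hold by definition. Let $O$ be the set of odd ordinals below $\kappa$, so that $Z_O\in\mathcal{BE}^\exists_\kappa$ by Lemma 2.5. Every infinite interval $b$ satisfies $|b\setminus O|=|b|$. By $(\dagger)$, the box $Z_O$ is not $I$-thin for any $I\in\mathrm{IP}^{\lim}_\kappa$, and so $Z_O\notin\mathcal E_\kappa$ by Lemma 2.4. ∎

For the comparison with the meagre ideal, one box gives both the inclusion and its strictness.

**Theorem 2.7.** $\mathcal{BE}_\kappa\subsetneq\mathcal{CM}_\kappa$. Consequently $\mathcal{BE}_\kappa\subsetneq\mathcal M_\kappa$.

*Proof.* Let $D$ be the box of all functions that are constant on each pair. An infinite set $b\subseteq\kappa$ meets $|b|$ many pairs, so $|D{\restriction}b|=2^{|b|}$. Thus $D$ is not $B$-thin for any $B\in\mathrm{BP}^{\lim}_\kappa$. By Lemma 2.4, every $Y\in\mathcal{BE}_\kappa$ belongs to $\mathcal{CM}_\kappa$ and fails to contain $D$. Finally $D\in\mathcal{CM}_\kappa$, because $D\subseteq\langle\!\langle e,P\rangle\!\rangle_*$, where $e$ is the characteristic function of $O$ and $P$ is the partition into pairs. ∎

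## 3. Cardinal characteristics

In this section we compute the additivity and cofinality numbers. For an ideal $\mathcal I$, recall that $\operatorname{add}(\mathcal I)$ is the least size of a subfamily whose union is not in $\mathcal I$, and that $\operatorname{cof}(\mathcal I)$ is the least size of a subfamily that is cofinal under inclusion. The boxes $Z_A$ will serve as witnesses for both numbers and both ideals. The reason is that an infinite block is not the union of two smaller sets.

**Lemma 3.1.** If $\mathcal A\subseteq[\kappa]^\kappa$ is almost disjoint and $Y\in\mathcal{BE}_\kappa$, then $Z_A\subseteq Y$ for at most $\kappa$ many $A\in\mathcal A$.

*Proof.* Write $Y=\bigcup_{\eta\in\kappa}Y_\eta$ with $Y_\eta\in\mathcal E_\kappa(B^\eta)$ and $B^\eta\in\mathrm{BP}^{\lim}_\kappa$. By Lemma 2.4, each $Z_A\subseteq Y$ is $B^\eta$-thin for some $\eta$. It suffices to see that one $\eta$ cannot serve two distinct $A,A'\in\mathcal A$.

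Almost every block $b$ of $B^\eta$ is infinite and disjoint from $A\cap A'$. For such a block $b=(b\setminus A)\cup(b\setminus A')$, so one of these two sets has size $|b|$. By $(\dagger)$, the boxes $Z_A$ and $Z_{A'}$ are not both $B^\eta$-thin. ∎

For $\mathcal{BE}_\kappa$, any almost disjoint family of size $2^\kappa$ will now do. For $\mathcal E_\kappa$, we replace its points by long intervals.

**Lemma 3.2.** If the continuum function is not eventually constant below $\kappa$, then there is an almost disjoint family $\mathcal A\subseteq[\kappa]^\kappa$ of size $2^\kappa$ such that $Z_A\in\mathcal E^\exists_\kappa$ for all $A\in\mathcal A$.

*Proof.* Choose $L\in\mathrm{IP}_\kappa$, one interval after another, so that $2^{|\min L_\beta|}<2^{|L_\beta|}$ for all $\beta$. The map $S\mapsto\bigcup_{\beta\in S}L_\beta$ on $[\kappa]^\kappa$ is injective and, as $\kappa$ is regular, preserves almost disjointness. So it suffices to show that $Z_A\in\mathcal E^\exists_\kappa$ whenever $A=\bigcup_{\alpha\in\kappa}L_{\beta_\alpha}$ for a strictly increasing sequence $\langle\beta_\alpha\mid\alpha\in\kappa\rangle$.

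Cut $\kappa$ at the end of each $L_{\beta_\alpha}$. That is, define $I\in\mathrm{IP}_\kappa$ by $I_\alpha=\bigcup_{\beta\le\beta_\alpha}L_\beta\setminus\bigcup_{\xi<\alpha}I_\xi$. Then $L_{\beta_\alpha}\subseteq A$ is a final segment of $I_\alpha$, so
$$2^{|I_\alpha\setminus A|}\le2^{|\min L_{\beta_\alpha}|}<2^{|L_{\beta_\alpha}|}\le2^{|I_\alpha|}.$$
By $(\dagger)$, the box $Z_A$ is $I$-thin. Moreover $|I_\alpha|>|\min L_{\beta_\alpha}|\ge|\alpha|$, so $I\in\mathrm{IP}^{\lim}_\kappa$. ∎

**Theorem 3.3.**

1. $\operatorname{add}(\mathcal{BE}_\kappa)=\kappa^+$ and $\operatorname{cof}(\mathcal{BE}_\kappa)=2^\kappa$.
2. The same values hold for $\mathcal E_\kappa$, provided that the continuum function is not eventually constant below $\kappa$.

*Proof.* Let $\mathcal I$ be the ideal in question. By Lemma 2.5 or Lemma 3.2, there is an almost disjoint family $\mathcal A$ of size $2^\kappa$ with $Z_A\in\mathcal I$ for all $A\in\mathcal A$. By Lemma 3.1, each member of $\mathcal I$ contains at most $\kappa$ of these boxes. Hence no union of $\kappa^+$ of them lies in $\mathcal I$. Since $\mathcal I$ is closed under unions of size $\kappa$, we get $\operatorname{add}(\mathcal I)=\kappa^+$. Similarly $2^\kappa\le\kappa\cdot\operatorname{cof}(\mathcal I)$, so $\operatorname{cof}(\mathcal I)\ge2^\kappa$.

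For the upper bound, note that $|B_\alpha|<\kappa$ and $|\varphi(\alpha)|<2^{|B_\alpha|}\le\kappa$ whenever $\varphi\in\Sigma_\kappa(B)$. This leaves $\kappa^{<\kappa}=\kappa$ possibilities for $(B_\alpha,\varphi(\alpha))$. So there are at most $2^\kappa$ generators $[\varphi]_*$ of $\mathcal I$, and at most $(2^\kappa)^\kappa=2^\kappa$ unions of $\kappa$ generators. These unions are cofinal in $\mathcal I$. ∎
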